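\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\core}{\mathcal{C}}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title{Exact Poisson weight in the spacing ratio statistics of directed random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies of spacing ratios indicate that weighted directed Erd\H{o}s-R\'enyi networks pass from Poisson to Ginibre statistics as the average degree $c$ grows from $1$ to about $7$. Here we analyze this transition rigorously, for large networks and every fixed $c$. We prove that the eigenvalue distribution of the diluted real Ginibre ensemble converges, and we find its exact density on the real axis and the exact outer boundary of its complex part. The fraction of real eigenvalues tends to $w(c)=1-\theta^2\erf(x_c/\sqrt2)$, where $\theta$ is the percolation probability and $x_c$ solves an explicit equation. These eigenvalues have Poisson statistics and enter the ratio distribution with weight $w(c)$. Hence the statistics is exactly Poisson for $c\le1$, the complex part grows as $(c-1)^{9/4}$, and Ginibre statistics is not reached at any finite degree. Likewise, the Hermitian representation never reaches Gaussian Unitary Ensemble statistics. Consequences for eigenvector localization are also derived.
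\end{abstract}

\maketitle

\section{Introduction}

Many ecological, neural and technological systems are built from interactions that act in one direction only. Their linear dynamics is governed by sparse non-Hermitian matrices, with couplings off the diagonal and local rates on it. It is therefore useful to know which spectral properties of such matrices are fixed by the average degree alone.

A convenient probe is the ratio of neighboring spacings, which needs no unfolding and exists for both real~\cite{OH,ABG} and complex~\cite{SRP} spectra. Peron \emph{et al.}~\cite{Peron} computed it numerically for two representations of directed Erd\H{o}s-R\'enyi (ER) networks, and found that its distribution depends only on the average degree $\langle k\rangle$. For the diluted real Ginibre ensemble (dRGE) they reported Poisson statistics for $\langle k\rangle<1$ and Ginibre statistics for $\langle k\rangle>7$. For a Hermitian, or magnetic, representation they reported a transition to the Gaussian Unitary Ensemble (GUE) over $0.7<\langle k\rangle<4$. Similar behavior was later seen in multiplex networks~\cite{multiplex}.

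Analytical work at bounded degree has mostly used the nonrigorous cavity method~\cite{RP,MNR,NM,GVC}. The main obstacle to proofs is the control of small singular values. Sah, Sahasrabudhe and Sawhney~\cite{SSS} overcame it for ER digraphs without diagonal disorder, proving that a limiting spectral law exists, and Coste and Zhu~\cite{CZ} found the outer radius of that law. He and Huang~\cite{HH} proved the oriented Kesten-McKay law for regular digraphs. Han and Song~\cite{HS} allow a diagonal field, but require the largest entry variance to vanish, which excludes the present regime. Local statistics are now known for several sparse undirected models~\cite{bulk}. None of these results covers the dRGE. To our knowledge, neither the existence of its limiting spectrum nor its fraction of real eigenvalues has been established.

In this paper we obtain both, for every fixed $\langle k\rangle$, together with the spacing ratio law of the real eigenvalues. Real and complex spectrum coexist, as in the Hatano-Nelson chain~\cite{HN}, and the transition of Ref.~\cite{Peron} involves a transfer of weight between them that can be computed exactly. The main tool is a new way of bounding small singular values. We show that diagonal disorder controls them after a suitable diagonal similarity, and that the connectivity of the network allows this similarity to be undone. We do not determine the ratio law of the nonreal eigenvalues.

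\section{Models and quantities}

\subsection{Models}
\label{sec:models}

The network has $n$ vertices, and each directed edge $u\to v$ is present independently with probability $p=c/n$. The average degree $c=\langle k\rangle$ is fixed and $n\to\infty$. We write ``whp'' for ``with probability tending to one'', and $O_P$, $o_P$ for orders in probability. We use the two representations of Ref.~\cite{Peron}.

(i) \emph{The dRGE.} Here $A=\mathbf D+W$, where $\mathbf D=\mathrm{diag}(D_v)$, and $W_{uv}$ equals $J_{uv}$ if $u\to v$ and zero otherwise. All $D_v$ and $J_{uv}$ are independent standard real Gaussians. We write $D$ and $J$ for generic copies and $\phi$ for their density.

(ii) \emph{The magnetic adjacency matrix.} The matrix $A_{\rm M}$ is Hermitian and has the same diagonal. Its off-diagonal entries are real Gaussians on reciprocated edges, imaginary Gaussians on the other edges, and zero elsewhere.

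Let $\theta=\theta(c)$ be the largest root of $\theta=1-e^{-c\theta}$. For $c>1$, Karp~\cite{Karp} proved that the following holds whp. There is a strongly connected component $\core$, the \emph{core}, with $(\theta^2+o(1))n$ vertices. The set $\mathcal I$ of vertices that reach $\core$ and the set $\mathcal O$ of vertices reached from $\core$ each have size $(\theta+o(1))n$. Every vertex outside $\mathcal I$ reaches only $o(n)$ vertices. For $c\le1$ we have $\theta=0$ and put $\core=\emptyset$.

For an integer $\ell$, let $V_-$ be the set of vertices at which no directed walk of length $\ell$ ends. Let $V_+$ be the set of remaining vertices at which no such walk starts, and let $V_0$ be the rest. In the order $V_-,V_0,V_+$ the matrix $A$ is block upper triangular, and all cycles lie in $V_0$. The network is locally a Poisson tree, so $|V_0|/n\to\theta_\ell^2$ in probability, where $\theta_\ell\downarrow\theta$ is the probability that a Poisson$(c)$ branching process survives $\ell$ generations. Thus all but $o_P(n)$ vertices outside $\core$ lie on no cycle. For such a vertex $v$, the entry $D_v$ is an exact eigenvalue of $A$.

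\subsection{Quantities}

For an eigenvalue $\lambda$, the ratio $r_\C$ is the distance to its nearest neighbor divided by the distance to its next-to-nearest neighbor. For a real spectrum, $r_\R$ is the smaller of the two gaps adjacent to $\lambda$ divided by the larger. Ratio distributions refer to a uniformly chosen eigenvalue and are averaged over the ensemble. The Poisson ensemble (PE) has the densities~\cite{ABG,SRP}
\begin{equation}
P_{\rm PE}(r_\C)=1,\qquad P_{\rm PE}(r_\R)=2/(1+r_\R)^2
\end{equation}
on $[0,1]$. The eigenvalue distribution of $A$ is $\mu_n=n^{-1}\sum_k\delta_{\lambda_k}$.

The results are expressed through fractional moments. For $z=x+iy$ let
\begin{equation}
F(s,z)=c\,\E|J|^s\,\E|D-z|^{-s},\qquad
\Lambda(z)=\min_{0\le s\le2}F(s,z),\qquad
\Omega=\{z:\Lambda(z)>1\}.
\end{equation}
A minimum of this form also decides the transience of random walks on random trees~\cite{LP}. On the real axis $F$ is infinite for $s\ge1$, and the Gaussian integrals give
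\begin{equation}
\Lambda(x)=c\min_{0\le s<1}\frac{{}_1F_1(s/2;1/2;-x^2/2)}{\cos(\pi s/2)}.
\label{Lreal}
\end{equation}
The function $F$ is continuous with values in $(0,\infty]$. For $s>0$ it decreases strictly in $|x|$ and in $|y|$ wherever it is finite. Hence $\Lambda$ is continuous, equals $c$ at the origin, vanishes at infinity, and decreases strictly wherever $\Lambda<c$. For $c>1$ it follows that $\overline\Omega=\{\Lambda\ge1\}$ and that
\begin{equation}
\Lambda(x_c)=1
\end{equation}
has a unique solution $x_c>0$. For $c\le1$ the set $\Omega$ is empty and we put $x_c=0$. Finally, define
\begin{equation}
\rho(x)=\bigl[1-\theta^2\mathbf 1_{|x|<x_c}\bigr]\phi(x),\qquad
w(c)=\int\rho\,dx=1-\theta^2\erf(x_c/\sqrt2).
\label{w}
\end{equation}

\section{Results}

\subsection{Diluted real Ginibre ensemble}

\begin{theorem}
\label{main}
For every fixed $c>0$ the following hold.

(a) The measure $\mu_n$ converges weakly in probability to a deterministic probability measure $\mu$.

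(b) The restriction of $\mu$ to the real axis is $\rho(x)\,dx$, and $\partial\Omega\subset\operatorname{supp}\mu\subset\overline\Omega\cup\R$.

(c) The fraction of real eigenvalues tends to $w(c)$ in probability. Seen from a uniformly chosen real eigenvalue $\lambda$ and magnified by $n$, the rest of the spectrum converges in law to a Poisson process on $\R$ of intensity $\rho(\lambda)$.

(d) Every subsequential limit of the distribution of $r_\C$ has the form
\begin{equation}
P=w(c)\,P_{\rm PE}+[1-w(c)]\,P_*,
\label{mix}
\end{equation}
where $P_*$ is a corresponding limit for the nonreal eigenvalues.
\end{theorem}

We first compare this with the three regimes reported in Ref.~\cite{Peron}.

(i) For $c\le1$ we have $w=1$, so the statistics is exactly Poisson. A positive fraction of nonreal eigenvalues appears as soon as $c>1$.

(ii) The onset is slow. As $c\downarrow1$, both $x_c$ and the minimizer in Eq.~(\ref{Lreal}) tend to zero. There $\ln(F/c)=\pi^2s^2/8-sx^2/2+O(s^4+sx^4)$, whose minimum over $s$ is asymptotic to $-x^4/(2\pi^2)$. Since $\theta\sim2(c-1)$,
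\begin{equation}
x_c\sim[2\pi^2(c-1)]^{1/4},\qquad 1-w\sim2^{11/4}(c-1)^{9/4}.
\end{equation}
By Eq.~(\ref{mix}), every limit of $\langle r_\C\rangle$ lies within $(1-w)/2$ of the Poisson value $1/2$.

(iii) The transition has no upper end. Equation~(\ref{mix}) gives $\liminf\PP(r_\C\le r)\ge wr$ with $w>0$, whereas the Ginibre ratio density vanishes at $r=0$~\cite{SRP}. Jensen's inequality gives $\Lambda(x)\ge0.3c/(1+|x|)$, so $x_c\ge0.3c-1$ and
\begin{equation}
w(c)\sim2e^{-c}\qquad(c\to\infty).
\end{equation}
At $c=7$ this is about $2\times10^{-3}$, consistent with the apparent saturation in Ref.~\cite{Peron}.

The theorem also modifies the boundary $F(2,z)=1$ obtained by linearizing the cavity equations~\cite{NM}. For a Gaussian diagonal that curve would enclose the whole real axis. The true boundary meets the axis at $\pm x_c$.

The theorem follows from three propositions, proved for $c>1$ in Appendices~\ref{appA}--\ref{appC}. The first is used to prove the second. For a matrix $B$ with singular values $s_j(B)$, let
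\[
L(B)=\sum_j\ln[1+s_j(B)].
\]

\begin{proposition}
\label{small}
For $z\notin\R$ and $\epsilon>0$ there is $\eta>0$ such that $L(\eta(A-z)^{-1})\le\epsilon n$ whp.
\end{proposition}

\begin{proposition}
\label{upper}
Part (a) and the inclusions in part (b) hold, and $\mu|_\R\le\rho(x)\,dx$.
\end{proposition}

\begin{proposition}
\label{pinned}
Let $I$ be a compact interval disjoint from $[-x_c,x_c]$. There are $s\in(0,1)$ and $\gamma>0$ with the following property. For a fixed vertex $v$, conditionally on $D_v\in I$, whp $A$ has a real eigenvalue within $n^{-1-\gamma}$ of $D_v$. It has a right eigenvector with $\psi_v=1$ and $\sum_u|\psi_u|^s=O_P(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mathcal P=\{v:v\notin\core\text{ or }|D_v|>x_c\}$. The diagonal is independent of the network, so $n^{-1}\sum_{v\in\mathcal P}\delta_{D_v}\to\rho\,dx$. By Sec.~\ref{sec:models} and Proposition~\ref{pinned}, there is $\epsilon_n\to0$ such that all but $o_P(n)$ vertices $v\in\mathcal P$ have a real eigenvalue within $\epsilon_n/n$ of $D_v$. Only $o_P(n)$ diagonal entries lie within $2\epsilon_n/n$ of another one. After discarding these, we have $(w+o_P(1))n$ distinct real eigenvalues, which we call \emph{pinned}.

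For $c\le1$ this already proves (a) and (b). For $c>1$, the portmanteau theorem applied to closed real intervals gives $\mu|_\R\ge\rho\,dx$, and Proposition~\ref{upper} completes (a) and (b). Since $\mu(\R)=w$, the strip $|\mathrm{Im}\,z|\le n^{-1/2}$ contains at most $(w+o_P(1))n$ eigenvalues. Only $o_P(n)$ of them are therefore unpinned, and the real fraction tends to $w$.

Call a point \emph{exceptional} if it is an unpinned eigenvalue in the strip, or an entry $D_u$ with $u\in\mathcal P$ that has no pinned eigenvalue. Divide $\R$ into cells of length $1/n$. For fixed $K$, only $o_P(n)$ cells are within distance $K/n$ of an exceptional point. The squared numbers of diagonal entries in the cells sum to $O_P(n)$. By the Cauchy-Schwarz inequality, only $o_P(n)$ diagonal entries lie within $K/n$ of an exceptional point.

Consequently the magnified spectrum around a typical real eigenvalue has the same limit as $\{n(D_u-D_v):u\in\mathcal P,\,u\ne v\}$, with $v$ uniform in $\mathcal P$. Given the network the $D_u$ are independent, so this limit is Poisson with intensity $\rho(D_v)>0$. This proves (c). The distances from the origin then form a homogeneous Poisson process on the half-line, and the ratio of its first two points is uniform on $[0,1]$. This proves (d).
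\end{proof}

\subsection{Magnetic adjacency matrix}

An elementary argument shows that the magnetic matrix also keeps a Poisson component at every degree.

\begin{theorem}
For every interval $B\subset[0,1]$, the ratios of $A_{\rm M}$ satisfy
\begin{equation}
\liminf_{n\to\infty}\PP(r_\R\in B)\ge[1-\theta(2c)]\int_B\frac{2\,dr}{(1+r)^2}.
\end{equation}
\end{theorem}

\begin{proof}
The nonzero off-diagonal entries form an undirected ER graph with edge probability $2p-p^2$. The limiting fraction of its vertices in components of size at most $m$ tends to $1-\theta(2c)$ as $m\to\infty$.

Consider a component of fixed size $m$. The mean $g$ of its diagonal entries is Gaussian with variance $1/m$. It is independent of their differences and of all other entries. The eigenvalues of the component are $g+\beta_j$, where the $\beta_j$ are independent of $g$ and almost surely distinct.

The rest of the spectrum contains the diagonal entries of about $e^{-2c}n$ isolated vertices, so its largest gap in any bounded interval tends to zero. Condition on everything except $g$. Whp $g+\beta_j$ is the only eigenvalue of the component in its gap, and its relative position $u$ in that gap is asymptotically uniform. The ratio $\min(u,1-u)/\max(u,1-u)$ then has density $2/(1+r)^2$. Summing over component sizes gives the claim.
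\end{proof}

Thus the statistics is exactly Poisson for $c\le1/2$. It differs from the GUE statistics at every finite $c$, because the GUE ratio density vanishes at zero~\cite{ABG}.

\section{Delocalization transition}

Reference~\cite{Peron} measured the spread of a normalized eigenvector $\Psi$ by its Shannon entropy $S=-\sum_u|\Psi_u|^2\ln|\Psi_u|^2$, which is at most $\ln n$. Our results bound the average of $S$ over the right eigenvectors of $A$:
\begin{equation}
\limsup_{n\to\infty}\frac{\langle S\rangle}{\ln n}\le\theta\,\erf(x_c/\sqrt2)<1.
\label{entropy}
\end{equation}

To prove this, consider two families of pinned eigenvalues. If $|D_v|>x_c$, we bound $S$ by the R\'enyi entropy of order $s/2$. Proposition~\ref{pinned} then gives $S\le2\ln\sum_u|\psi_u|^s=O_P(1)$. If instead $v$ lies on no cycle and is reached from at most $m$ vertices, counting itself, the eigenvector for $D_v$ is supported on those vertices and $S\le\ln m$. As $m\to\infty$ the two families cover a fraction $1-\theta\erf(x_c/\sqrt2)$ of the spectrum, which gives Eq.~(\ref{entropy}).

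Typical eigenvectors beyond $\pm x_c$ are therefore localized, including those that belong to the core. Delocalization is incomplete at every finite degree.

\section{Summary and Conclusions}

We have proved that the dRGE has a limiting spectrum at every fixed average degree. It consists of a real part with Poisson statistics and a complex part bounded by the curve $\Lambda(z)=1$. The real part has two sources: the vertices outside the core, and the core vertices with $|D_v|>x_c$. Its weight $w(c)$ is an exact order parameter for the transition observed in Ref.~\cite{Peron}. It leaves one at $c=1$ with exponent $9/4$ and decays as $2e^{-c}$ without vanishing.

The law $P_*$ in Eq.~(\ref{mix}) remains open, as does the delocalization of the corresponding eigenvectors. We conjecture that $P_*$ is the Ginibre law for every $c>1$. With the Ginibre value measured in Ref.~\cite{Peron}, the universal curve would then be $\langle r_\C\rangle\approx0.737-0.237\,w(c)$.

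\appendix

\section{Small singular values}
\label{appA}

We use the following properties of $L$:
\begin{gather}
L(B+B')\le L(B)+L(B'),\qquad L(BB')\le L(B)+L(B'),\label{L1}\\
L((1+B')B)\le L(B)+L(B'),\qquad L(B(1+B'))\le L(B)+L(B').\label{L2}
\end{gather}
The first is Rotfel'd's inequality. The others follow from Horn's inequality $L(BB')\le\sum_j\ln[1+s_j(B)s_j(B')]$ and from $s_j(1+B')\le1+s_j(B')$; see Ref.~\cite{Bhatia}. In particular $L(B)\le\sum_{uv}|B_{uv}|$. Passing to a submatrix does not increase $L$, and $L(B^{-1})=L(B)-\ln|\det B|$.

The diagonal disorder enters through one estimate. For any vertex set $S$ and any fixed complex matrix $B$,
\begin{equation}
\E|\det(\mathbf D_{SS}+B)|^{-1/2}\le2^{|S|}.
\label{anti}
\end{equation}
Indeed, the determinant is a smaller determinant of the same type times $D_v-\zeta$, where $\zeta$ does not depend on $D_v$. Since $\E|D-\zeta|^{-1/2}\le\E|D|^{-1/2}<2$, induction applies.

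The first lemma is a variant of the inequalities of Anari and Oveis Gharan and of Straszak and Vishnoi~\cite{AOG}, and is proved by the method of the former. For a positive diagonal matrix $\Gamma$, write $B_\Gamma=\Gamma B\Gamma^{-1}$.

\begin{lemma}
\label{balance}
For every complex $m\times m$ matrix $B$ and every $\epsilon>0$,
\[
\inf_\Gamma\det(1+B_\Gamma B_\Gamma^*)\le(1+\epsilon)^m\sum_S\epsilon^{-|S|}|\det B_{SS}|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mathbf x,\mathbf y$ be diagonal matrices of variables. By the Cauchy-Binet formula,
\[
f(x,y)=\det(1+\mathbf xB\mathbf yB^*)=\sum_{|S|=|T|}x^Sy^T|\det B_{ST}|^2 .
\]
The left side of the lemma is $\inf_{x>0}f(x,1/x)$. The polynomial $f(x,-y)$ is stable, meaning that it has no zero with all variables in the open upper half-plane. This holds because $\mathbf x^{-1}-B\mathbf yB^*$ then has negative definite imaginary part.

We use two facts about real multi-affine stable polynomials $g$; see Sec.~2 of the first paper in Ref.~\cite{AOG}. First, $\partial_ig\,\partial_jg\ge g\,\partial_i\partial_jg$ at real points. Second, stability is preserved by $1-\partial_i\partial_j$, by positive rescaling of a variable, and by setting a variable to zero, provided the result is not identically zero.

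Write $f=f_0+f_1x_1+f_2y_1+f_3x_1y_1$. The first fact gives $f_1f_2\le f_0f_3$. For positive values of the other variables,
\[
\inf_{x_1=1/y_1>0}f=f_0+f_3+2\sqrt{f_1f_2}\le(1+\epsilon)(f_0+f_3/\epsilon).
\]
By the second fact, $f_0+f_3/\epsilon$ has the same stability property as $f$. Its coefficients are nonnegative and its constant term is positive. Repeating the step $m$ times leaves exactly the terms with $S=T$, with weights $\epsilon^{-|S|}$.
\end{proof}

The second lemma says that the core has no sparse cut. Its proof adapts an edge-deletion argument known for undirected graphs~\cite{BJR}.

\begin{lemma}
\label{cut}
For $0<\epsilon<\theta$ there is $\kappa>0$ such that whp every partition $\core=R\cup R'$ with $|R|,|R'|\ge\epsilon n$ has at least $2\kappa n$ edges from $R$ to $R'$.
\end{lemma}

\begin{proof}
Delete each edge independently with probability $\delta$, where $c'=(1-\delta)c$ satisfies $\theta(c')>\theta-\epsilon/4$. Call a vertex \emph{large} if it reaches at least $(\theta-\epsilon/4)n$ vertices in the thinned network.

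Choose $m$ independent uniform vertices. From each in turn, explore along outgoing edges the vertices not yet reached. Each unordered pair is tested at most once, so the cluster sizes have the same law as in the undirected ER graph of mean degree $c'$. That graph has a component of size at least $(\theta-\epsilon/4)n$, except with exponentially small probability~\cite{OC}. If $m$ is a small enough multiple of $n$, the probability that no chosen vertex is large is therefore at most $2(1-\theta+\epsilon/4)^m$. It follows that, for some $\gamma_0>0$,
\begin{equation}
\PP\bigl(\text{fewer than }(\theta-\epsilon/2)n\text{ vertices are large}\bigr)
\le2\left(\frac{1-\theta+\epsilon/4}{1-\theta+\epsilon/2}\right)^m\le e^{-\gamma_0n}.
\label{few}
\end{equation}

Now suppose the original network has Karp's properties and a partition violating the lemma. With conditional probability at least $\delta^{2\kappa n}$, all edges from $R$ to $R'$ are deleted. Paths between core vertices stay in the core, so $R$ then reaches only vertices of $\mathcal O\setminus R'$. All large vertices thus lie in $\mathcal I\setminus R$, and the event in Eq.~(\ref{few}) occurs. The probability of a violation is at most $o(1)+\delta^{-2\kappa n}e^{-\gamma_0n}$, which tends to zero for small $\kappa$.
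\end{proof}

\begin{proof}[Proof of Proposition~\ref{small}]
Fix a small $\epsilon$ and choose $\ell$ with $\theta_\ell^2<\theta^2+\epsilon$. Let $M$ be the $V_0$ block of $A-z$, and let $G=M^{-1}$. All bounds below hold whp, and $C$ depends only on $c$ and $z$.

\emph{Step 1: choice of the similarity.} Condition on the network and on $W$. The Schur complement formula and Eq.~(\ref{anti}) give $\E|\det G_{SS}|^{1/2}\le2^{|S|}$. By Markov's inequality,
\[
\sum_S\epsilon^{4|S|}|\det G_{SS}|^2\le\Bigl(\sum_S\epsilon^{|S|}|\det G_{SS}|^{1/2}\Bigr)^4\le e^{12\epsilon n}.
\]
Apply Lemma~\ref{balance} to $B=\epsilon^{5/2}G$ and use $1+\sqrt\epsilon\,s\le(1+\epsilon)(1+s^2)$. We obtain $\Gamma=\mathrm{diag}(e^{t_v})$ with
\begin{equation}
L(\epsilon^3G_\Gamma)\le15\epsilon n.
\label{gauge}
\end{equation}
Hence also $L(M_\Gamma)=L(G_\Gamma)+\ln|\det M|\le C\ln(1/\epsilon)\,n$.

\emph{Step 2: $t$ varies little on most of the core.} Take $\kappa$ from Lemma~\ref{cut}. Call an edge $u\to v$ in $V_0$ \emph{steep} if $t_u-t_v>K$. We claim that, for a large constant $K$, at most $\kappa n$ edges are steep.

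Choose $d$ so that at most $\kappa n/2$ edges have $|J_{uv}|<1/d$ or an endpoint of total degree above $d$. If the claim fails, at least $\kappa n/2$ other edges are steep. Among them we can greedily select $\kappa n/(4d^2)$ edges $u_i\to v_i$ such that endpoints of different edges are neither equal nor adjacent. The submatrix of $M_\Gamma$ with rows $u_i$ and columns $v_i$ is diagonal, so
\[
L(M_\Gamma)\ge\frac{\kappa n}{4d^2}\ln(1+e^K/d).
\]
For large $K$ this contradicts Step 1, which proves the claim.

Let $t_-$ and $t_+$ be the $\lceil\epsilon n\rceil$-th smallest and largest values of $t$ on $\core$. By Lemma~\ref{cut}, for each $h\in[t_-,t_+)$ at least $\kappa n$ nonsteep edges satisfy $t_u>h\ge t_v$. Each such edge counts for a set of $h$ of length at most $K$, and there are at most $2cn$ edges. Therefore $t_+-t_-\le K'=2cK/\kappa$.

Let $S=\{v\in\core:t_-\le t_v\le t_+\}$ and $T=V_0\setminus S$, so that $|T|\le3\epsilon n$. The restriction of $\Gamma$ to $S$ has condition number at most $e^{K'}$. By Eq.~(\ref{gauge}),
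\[
L(\eta G_{SS})\le15\epsilon n\qquad\text{for }\eta\le\epsilon^3e^{-K'}.
\]

\emph{Step 3: the small set $T$.} Block inversion gives
\[
G=\begin{pmatrix}1&0\\-M_{TT}^{-1}M_{TS}&1\end{pmatrix}
\begin{pmatrix}G_{SS}&0\\0&M_{TT}^{-1}\end{pmatrix}
\begin{pmatrix}1&-M_{ST}M_{TT}^{-1}\\0&1\end{pmatrix}.
\]
By Eqs.~(\ref{L1}) and (\ref{L2}),
\[
L(\eta G)\le L(\eta G_{SS})+L(M_{TS})+L(M_{ST})+3L(M_{TT})-3\ln|\det M_{TT}|.
\]
The squared $\ell^1$ norms of the rows and columns of $M$ sum to at most $Cn$. By the Cauchy-Schwarz inequality, the three middle terms are at most $C\sqrt\epsilon\,n$. For the last term we use Eq.~(\ref{anti}) and a union bound. The probability that some set $T$ of size at most $3\epsilon n$ has $|\det M_{TT}|<e^{-\sqrt\epsilon n}$ is at most $(2e/3\epsilon)^{3\epsilon n}e^{-\sqrt\epsilon n/2}$, which tends to zero for small $\epsilon$. Hence $L(\eta G)\le C\sqrt\epsilon\,n$.

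\emph{Step 4: the remaining blocks.} On $V_\pm$ the restriction of $W$ is nilpotent. The inverse of the corresponding block is $G_\pm=\sum_{j<\ell}(-\Delta W)^j\Delta$, where $\Delta=(\mathbf D-z)^{-1}$ and all factors are restricted to $V_\pm$. Since $\|\Delta\|\le1/|y|$, Eq.~(\ref{L1}) gives $L(\eta^{2\ell}G_\pm)\le C\ell^2\eta n$. So $\hat G=G_-\oplus G\oplus G_+$ satisfies $L(\eta\hat G)\le C\sqrt\epsilon\,n$ for small $\eta$.

If $W'$ is the part of $W$ between different blocks, then
\[
(A-z)^{-1}=\hat G-\hat GW'\hat G+\hat GW'\hat GW'\hat G.
\]
Therefore $L(\eta^5(A-z)^{-1})\le6L(\eta\hat G)+3L(\eta W')\le C\sqrt\epsilon\,n$ for small $\eta$. As $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\section{The limiting spectrum}
\label{appB}

\subsection{Cavity equations}

The Hermitian matrix $H=\left(\begin{smallmatrix}0&A-z\\(A-z)^*&0\end{smallmatrix}\right)$ is the adjacency matrix of a weighted bipartite graph that converges locally to a tree. On that tree, the vertices whose total squared weight exceeds a large constant form finite clusters. The limiting operator is thus essentially self-adjoint (Ref.~\cite{BCC}, Lemma~A.3), and local entries of $(H-i\eta)^{-1}$ converge for each $\eta>0$.

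The Schur complement formula on the tree gives the standard recursion~\cite{RP,MNR,CZ}. The block of $(H-i\eta)^{-1}$ at the two copies of a vertex converges in law to
\begin{equation}
\begin{pmatrix}-iX&D-z\\D-\bar z&-iY\end{pmatrix}^{-1},
\qquad X=\eta+\sum_{i=1}^NJ_i^2a_i,
\qquad a\overset{d}{=}\frac{X}{\omega+XY}.
\label{cav}
\end{equation}
Here $\omega=|D-z|^2$, $N$ is Poisson with mean $c$, and $Y$ is a copy of $X$. The $a_i\in(0,1/\eta]$ are copies of $a$, and $D$, $Y$, $N$, $J_i$, $a_i$ are independent. We write $Q=\omega+XY$.

In particular, the singular value distribution of $A-z$ converges in probability to a deterministic limit. Its second moment stays bounded, so $(2n)^{-1}\ln\det[(A-z)(A-z)^*+\eta^2]$ converges to a subharmonic function $U_\eta(z)$. The gradient of the finite-$n$ expression is read from the normalized trace of the off-diagonal block of the resolvent, and is bounded by $1/\eta$. Hence
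\begin{equation}
\partial_xU_\eta=\E\frac{x-D}{Q},\qquad \partial_yU_\eta=\E\frac{y}{Q}.
\label{grad}
\end{equation}

The singular values $s_j\le\eta^2<1$ of $A-z$ satisfy $\sum|\ln s_j|\le2L(\eta(A-z)^{-1})$. By Proposition~\ref{small}, the logarithm is therefore uniformly integrable in probability for every nonreal $z$. These are the hypotheses of Girko's Hermitization lemma (Ref.~\cite{BC}, Lemma~4.3). It gives $\mu_n\to\mu$ in probability, with
\[
U(z):=\int\ln|z-\lambda|\,d\mu(\lambda)=\lim_{\eta\downarrow0}U_\eta(z)
\]
almost everywhere. Both sides are subharmonic, so equality holds everywhere. This proves Theorem~\ref{main}(a).

\subsection{The limit $\eta\to0$}

Without weights or disorder, Coste and Zhu~\cite{CZ} located the spectral edge by deciding when the cavity variable tends to zero. Here we need the exact probability that it does.

\begin{lemma}
\label{dich}
(a) If $\Lambda(z)<1$, then $X\to0$ in probability as $\eta\to0$.

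(b) If $z_j\to z\in\Omega$ and $\eta_j\to0$, the corresponding laws of $X$ are tight, and every limit has $\PP(X=0)=1-\theta$.
\end{lemma}

\begin{proof}
(a) Choose $s\in(0,2]$ with $F(s,z)<1$. Since $a\le X/\omega$, subadditivity gives $\E X^{s/2}\le\eta^{s/2}+F(s,z)\,\E X^{s/2}$. The moment is finite, so it tends to zero.

(b) \emph{Tightness.} Put
\[
X_i=X-J_i^2a_i,\qquad b_i=\frac{Y}{\omega+X_iY},\qquad
p_i=\frac{J_i^2a_iY}{Q}=\frac{J_i^2a_ib_i}{1+J_i^2a_ib_i}.
\]
For $\eta>0$ all logarithms below are integrable. Mecke's formula for Poisson sums gives
\[
\E\sum_ip_i\ln\frac{a_i}{b_i}=c\,\E\left[\frac{J^2ab}{1+J^2ab}\ln\frac ab\right]=0,
\]
where $b$ is an independent copy of $a$. Therefore
\[
\E\sum_ip_i\ln(\omega+X_iY)=\E\sum_ip_i\ln\frac{X}{a_i}+\E\left[\frac{(X-\eta)Y}{Q}\ln\frac YX\right].
\]
Since $p_i\le J_i^2a_i/X\le1$, we have $p_i\ln(X/a_i)\le J_i^2+1$. Symmetrizing in $X$ and $Y$ turns the last term into $(\eta/2)\E[(X-Y)Q^{-1}\ln(Y/X)]\le0$. Thus
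\[
\E\sum_ip_i\ln(1+X_iY/\omega)\le2c+\E|\ln\omega|.
\]
All summands on the left are nonnegative. Restrict to the event that $N=2$, $|D|\le1$, $|J_1|,|J_2|\ge1$, and $a_1,a_2,Y>t$. For large $t$ we have there $p_1+p_2\ge1/2$ and $X_iY\ge t^2$. Also, $\PP(Y>t)$ is at least a constant times $\PP(a>t)$. Hence $\PP(a>t)^3\le C/\ln t$, uniformly for bounded $z$ and $\eta\le1$. So $a$ and $X$ are tight.

Any limit solves Eq.~(\ref{cav}) with $\eta=0$. Thus $q=\PP(X=0)$ satisfies $q=e^{-c(1-q)}$, and $q$ equals $1-\theta$ or $1$.

\emph{Exclusion of $q=1$.} Suppose that $X\to0$ in probability along a subsequence. The functions $g_j(\tau)=\E(1-e^{-\tau X})$ are positive, increasing and concave on $(0,\infty)$, and tend to zero. Along a further subsequence, $g_j/g_j(1)$ converges locally uniformly to a function $g$ with $g(1)=1$ and $g(\tau)\ge\min(1,\tau)$.

For $0<\epsilon<1$ we have $X/Q\ge\min\{(1-\epsilon)X/\omega,\epsilon/Y\}$. The Laplace transform of the Poisson sum then gives
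\[
-\ln[1-g_j(\tau)]\ge c\,\E\bigl(1-e^{-\tau J^2a}\bigr)
\ge c\,\E\Bigl[g_j\bigl((1-\epsilon)\tau J^2/\omega\bigr)\bigl(1-e^{-\epsilon\tau J^2/Y}\bigr)\Bigr].
\]
Divide by $g_j(1)$, use $Y\to0$ and Fatou's lemma, and let $\epsilon\to0$. We obtain $g(\tau)\ge c\,\E g(\tau\xi)$ with $\xi=J^2/|D-z|^2$. Iterating,
\begin{equation}
1\ge c^m\,\E\min(1,e^{\sigma_m}),
\label{iter}
\end{equation}
where $\sigma_m$ is a sum of $m$ independent copies of $\ln\xi$.

Let $\alpha$ minimize $\E\xi^\alpha$ on $[0,1]$, so that $c\,\E\xi^\alpha=\Lambda(z)$. Tilt the law of $\xi$ by $\xi^\alpha$. The right side of Eq.~(\ref{iter}) becomes $\Lambda(z)^m\,\tilde\E\exp[\min(0,\sigma_m)-\alpha\sigma_m]$. The tilted mean of $\ln\xi$ is finite. It is zero if $0<\alpha<1$, nonnegative if $\alpha=0$, and nonpositive if $\alpha=1$. In each case the law of large numbers makes the exponent $o_P(m)$. The right side is therefore at least $\Lambda(z)^me^{-o(m)}$, which contradicts Eq.~(\ref{iter}) because $\Lambda(z)>1$.
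\end{proof}

\subsection{Proof of Proposition~\ref{upper}}

\emph{Support.} Let $U_*(z)=\E\ln|z-D|$, which is harmonic off the real axis. The measure $\mu$ is invariant under complex conjugation, so we work in $y>0$.

By Eq.~(\ref{grad}) and Lemma~\ref{dich}(a), $U-U_*$ equals a constant $C_0$ on the connected set $\{\Lambda<1,\ y>0\}$. Hence $\mu$ vanishes there. Since $Q\ge\omega$, the function $U-U_*$ is nonincreasing in $y$, so it is at least $C_0$ everywhere. By Lemma~\ref{dich}(b) and Fatou's lemma it exceeds $C_0$ in $\Omega$.

If $U$ were harmonic near a nonreal point of $\partial\Omega$, then $U-U_*$ would be a nonconstant harmonic function with an interior minimum. This is impossible, and the support is closed, so $\partial\Omega\subset\operatorname{supp}\mu$.

\emph{Mass on the real axis.} Let $f\ge0$ be continuous with compact support on $\R$. The integral $\int f(x)\,\partial_y\ln|x+iy-\lambda|\,dx$ is bounded in modulus by $\pi\max f$. As $y\downarrow0$ it tends to $\pi f(\lambda)$ for real $\lambda$. For nonreal $\lambda$ its limit is odd under conjugation, and so integrates to zero against $\mu$. Therefore
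\begin{equation}
\pi\int_\R f\,d\mu=\lim_{h\downarrow0}\lim_{\eta\downarrow0}\frac1h\int_h^{2h}\!\!\int f(x)\,\E\frac yQ\,dx\,dy.
\label{jump}
\end{equation}
We have $\E(y/Q)\le\E(y/\omega)$, which is bounded and tends to $\pi\phi(x)$. Moreover $D$ is independent of $X$ and $Y$, so for every $\delta>0$
\[
\E\frac yQ\le\PP(XY\le\delta)\,\E\frac y\omega+\frac y\delta .
\]
For $|x|<x_c$, Lemma~\ref{dich}(b) gives $\lim_{\delta\to0}\limsup_{y,\eta\to0}\PP(XY\le\delta)\le1-\theta^2$. Thus $\limsup_{y,\eta\to0}\E(y/Q)\le\pi\rho(x)$ for all $x$. Fatou's lemma in Eq.~(\ref{jump}) yields $\mu|_\R\le\rho\,dx$. \qed

\section{Real eigenvalues beyond $x_c$}
\label{appC}

We prove Proposition~\ref{pinned} by combining fractional moments~\cite{AM} with the cycle expansion of the determinant. By symmetry we may assume $I\subset(x_0,\infty)$ with $x_0>x_c$. Choose $s\in(0,1)$ with $F(s,x_0)<1$. Then $F=F(s,z)\le F(s,x_0)$ whenever $\mathrm{Re}\,z\ge x_0$.

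Let $A'$ be $A$ without the vertex $v$, and define
\[
Z(z)=\frac{\det(A'-z)}{\prod_{u\ne v}(D_u-z)},\qquad
\psi(z)=-(A'-z)^{-1}W_{\cdot v},\qquad
\Sigma(z)=\sum_{u\ne v}W_{vu}\psi_u(z).
\]
These functions do not depend on $D_v$. Any solution of $D_v-\lambda+\Sigma(\lambda)=0$ is an eigenvalue of $A$. Its eigenvector is $\psi(\lambda)$, completed by $\psi_v=1$.

\emph{Moments.} Give the edge $u\to u'$ the weight $W_{uu'}/(D_u-z)$, whose absolute moment of order $s$ is $F/n$. Then $Z$ is a signed sum of products of weights over collections of disjoint cycles. By Cramer's rule, $Z\psi_u$ is a similar sum over a self-avoiding path from $u$ to $v$ together with disjoint cycles avoiding it. Within each term the weights are independent.

Let $[\,\cdot\,]$ denote the sum of the absolute values of the terms. There are at most $n^m/m$ cycles of length $m$, and at most $n^m$ paths of length $m$ ending at $v$. Using the subadditivity of $t^s$ and $\exp\sum_{m\ge1}F^m/m=1/(1-F)$, we get
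\begin{equation}
\E([Z]-1)^s\le\frac F{1-F},\qquad
\sum_{u\ne v}\E[Z\psi_u]^s\le\frac F{(1-F)^2},\qquad
\E[Z\Sigma]^s\le\frac cn\,\frac F{(1-F)^2}.
\label{mom}
\end{equation}
The last bound uses the independence of row $v$ from $Z\psi$.

\emph{$Z$ is not small.} Consider the square $[x_0,x_0+2R]\times[0,2R]$, with $I$ inside its lower side. Let $z_0$ be its center and $\nu$ the harmonic measure seen from $z_0$. Since $F(s,z_0)\to0$ as $R\to\infty$, Eq.~(\ref{mom}) shows that $|Z(z_0)|\ge1/2$ with probability as close to one as desired, uniformly in $n$.

The rational function $Z$ has no pole in the open square, so $\ln|Z(z_0)|\le\int\ln|Z|\,d\nu$. On the event above,
\[
\int\ln_-|Z|\,d\nu\le\ln2+\int\ln_+|Z|\,d\nu,
\]
where $\ln_\pm$ are the positive and negative parts of the logarithm. The right side has bounded expectation by Eq.~(\ref{mom}). The density of $\nu$ is bounded below on $I$, so $\int_I\ln_-|Z|\,dx=O_P(1)$. Since $D_v$ is independent of $Z$ and has bounded density, $1/Z(D_v)=O_P(1)$.

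\emph{Location of the eigenvalue.} Fix $0<\gamma<1/s-1$ and consider the real window $|x-D_v|\le n^{-1-\gamma}$. A fractional moment of order close to one shows that $\sum_{u\ne v}|D_u-D_v|^{-1}\le n^{1+\gamma/2}$ whp. Every term of the expansions then changes by a factor $1+O(n^{-\gamma/2})$ across the window.

Apply Eq.~(\ref{mom}) at $z=D_v$. Uniformly in the window,
\[
Z(x)=Z(D_v)+o_P(1),\qquad \Sigma(x)=O_P(n^{-1/s}),\qquad \sum_u|\psi_u(x)|^s=O_P(1).
\]
Whp the real function $D_v-x+\Sigma(x)$ is therefore continuous in the window and has opposite signs at its ends. A zero of this function is the required eigenvalue. \qed

\end{document}
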